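\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\st}{st}

\title{Embeddings between partially commutative groups:\\ two counterexamples from one amalgam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casals-Ruiz, Duncan and Kazachkov disproved the Extension Graph Conjecture and the Weakly Chordal Conjecture of Kim and Koberda by means of two embeddings between partially commutative groups. We give short proofs of both counterexamples, for the original graphs and maps. A single observation on amalgamated products yields both embeddings, and the pigeonhole principle yields the obstruction in the extension graph. The only result these proofs quote is the normal form theorem for amalgams. We also include a compact proof of the same authors' theorem on graphs with no induced $C_4$ or $P_3$.
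\end{abstract}

\section{Introduction}

Partially commutative groups, also called right-angled Artin groups, interpolate between free groups and free abelian groups. Their presentations are very simple, but their subgroups are remarkably varied, and no general method is known for telling whether one such group contains another.

For a simple graph $\Gamma$ with vertex set $X$, the \emph{partially commutative (pc) group} with \emph{commutation graph} $\Gamma$ is
\[
\GG(\Gamma)=\langle X\mid [x,y]=1 \text{ whenever $x$ and $y$ are adjacent}\rangle .
\]
We write $\overline\Gamma$ for the complement of $\Gamma$, and $\Lambda\le\Gamma$ if $\Lambda$ is isomorphic to an induced subgraph of $\Gamma$. The cycle with $n$ vertices is $C_n$, and the path with $n$ \emph{edges} is $P_n$.

Kim and Koberda \cite{KK} approached the embedding problem through the \emph{extension graph} $\Gamma^e$. Its vertices are the conjugates in $\GG(\Gamma)$ of the elements of $X$, and two distinct vertices are adjacent when they commute. For finite graphs they proved that $\Lambda\le\Gamma^e$ is sufficient for $\GG(\Lambda)$ to embed in $\GG(\Gamma)$, and that it is necessary if $\Gamma$ has no triangles. They also proposed the two conjectures below. In the second, a graph is \emph{weakly chordal} if none of its induced subgraphs is $C_n$ or $\overline{C_n}$ with $n\ge5$.

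\begin{conj}[The Extension Graph Conjecture]\label{conj:egc}
For finite graphs $\Lambda$ and $\Gamma$, the group $\GG(\Lambda)$ embeds in $\GG(\Gamma)$ exactly when $\Lambda\le\Gamma^e$.
\end{conj}

\begin{conj}[The Weakly Chordal Conjecture]\label{conj:wc}
No group $\GG(C_n)$ with $n\ge5$ embeds in the pc group of a weakly chordal graph.
\end{conj}

The main result of Casals-Ruiz, Duncan and Kazachkov \cite{CDK} is that both conjectures are false. For the graphs of Figure~\ref{fig:1}, the group $\GG(\Gamma_1)$ embeds in $\GG(\Gamma_2)$ although $\Gamma_1\not\le\Gamma_2^e$; and $\GG(C_5)$ embeds in $\GG(\overline{P_7})$ although $\overline{P_7}$ is weakly chordal. In \cite{CDK} each embedding has its own proof, by a study of bands in van Kampen diagrams, and $\Gamma_1\not\le\Gamma_2^e$ is proved by a case analysis.

The embeddings have since been generalised. Kim and Koberda \cite{KK15} and Lee and Lee \cite{LL16,LL18} treat maps of the same kind by following cancellations in the images of reduced words. In particular, \cite{LL16} recovers the second embedding by an induction along paths in the graph. The first embedding is a case of a theorem of Abgrall, Gurieva and Horbez \cite{AGH} on graphs without induced squares, proved using reduced forms and an induction over HNN splittings.

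In Sections~\ref{sec:egc} and~\ref{sec:wcc} we prove both counterexamples without diagrams, cancellation arguments or induction. In each example the map fixes two non-commuting generators, and these split source and target compatibly as amalgamated products. By Lemma~\ref{lem:glue} it is then enough to check injectivity on the two factors, where the map has a visible left inverse. The proof that $\Gamma_1\not\le\Gamma_2^e$ comes down to colouring the three vertices of a triangle with two colours.

The ingredients have precedents. The criterion for injectivity behind Lemma~\ref{lem:glue} is classical \cite[I.1.3]{Serre}, and Jankiewicz and Schreve \cite[Section 4]{JS} use it to find pc subgroups of pc groups. Retractions onto subgraphs are used in \cite{KK15}, and one serves as a left inverse in the proof of \cite[Proposition 3.2]{LL18}. What we add is the choice of splitting, which makes these two tools sufficient. Our colouring argument is related to the remarks on vertices with equal stars in \cite[Section 2.1]{AGH}; for the conjugation step in it, compare \cite[Lemma 4.1]{LL18}.

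It is also shown in \cite{CDK} that a strong form of Conjecture~\ref{conj:egc} holds when $\Gamma$ has no induced $C_4$ or $P_3$. For completeness we prove this in Section~\ref{sec:thin}. There the induction is that of \cite{CDK} and Droms \cite{D}, in a shorter arrangement, and we claim no new method.

\section{Preliminaries}

\subsection{Partially commutative groups}

Let $\Gamma$ be a finite graph with vertex set $X$, and let $Y\subseteq X$. Killing the generators outside $Y$ gives a left inverse to the natural map from the pc group of the subgraph induced on $Y$ to $\GG(\Gamma)$. We may therefore identify that pc group with $\langle Y\rangle$, and we call this left inverse the \emph{retraction onto} $\langle Y\rangle$.

The \emph{star} $\st(x)$ of $x\in X$ consists of $x$ and its neighbours. We write $g^h=h^{-1}gh$.

\subsection{Amalgamated products}

If $X=Y\cup Z$ and no edge joins $Y\setminus Z$ to $Z\setminus Y$, then comparing presentations gives
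\begin{equation}\label{eq:split}
\GG(\Gamma)=\langle Y\rangle *_{\langle Y\cap Z\rangle}\langle Z\rangle .
\end{equation}
An \emph{alternating product} in $A*_CB$ is a product $g_1\cdots g_n$, with $n\ge1$, whose terms lie alternately in $A\setminus C$ and $B\setminus C$, starting with either. Every element outside $C$ is such a product. The normal form theorem \cite[Theorem IV.2.6]{LS} says that \emph{an alternating product is never trivial}.

The first lemma is a special case of Servatius' Centraliser Theorem \cite{Serv}.

\begin{lem}\label{lem:cent}
The centraliser of $x\in X$ in $\GG(\Gamma)$ is $\langle\st(x)\rangle$.
\end{lem}

\begin{proof}
Take $Y=\st(x)$ and $Z=X\setminus\{x\}$ in \eqref{eq:split}, and write the result as $A*_CB$. Then $x$ is central in $A$ and $x\notin C$. Any $g\notin A$ has the form $phq$, where $p,q\in A$ and $h$ is an alternating product beginning and ending in $B\setminus C$. As $h^{-1}x^{-1}hx$ is alternating, $x$ does not commute with $h$, and so does not commute with $g$.
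\end{proof}

The second lemma gives both embeddings.

\begin{lem}\label{lem:glue}
Let $\Lambda$ and $\Gamma$ be finite graphs with vertex sets $X_0\sqcup\{u,v\}$ and $Y_0\sqcup\{u,v\}$, where $u\ne v$ are adjacent in neither graph. Let $\varphi\colon\GG(\Lambda)\to\GG(\Gamma)$ be a homomorphism which fixes $u$ and $v$ and maps $X_0$ into $\langle Y_0\rangle$. If $\varphi$ is injective on $\langle X_0,u\rangle$ and on $\langle X_0,v\rangle$, then $\varphi$ is injective.
\end{lem}

\begin{proof}
By \eqref{eq:split} we have $\GG(\Lambda)=A*_CB$, with $A=\langle X_0,u\rangle$, $B=\langle X_0,v\rangle$ and $C=\langle X_0\rangle$. Likewise $\GG(\Gamma)=A'*_{C'}B'$, with $Y_0$ in place of $X_0$. The retractions $\rho$ onto $C$ and $\rho'$ onto $C'$ satisfy $\rho'\varphi=\varphi\rho$, as one sees on generators.

If $g\in A$ and $\varphi(g)\in C'$, then $\varphi(g)=\rho'\varphi(g)=\varphi(\rho(g))$, so $g=\rho(g)\in C$ by injectivity on $A$. Hence $\varphi$ maps $A\setminus C$ into $A'\setminus C'$, and similarly $B\setminus C$ into $B'\setminus C'$. It therefore takes alternating products to alternating products. So its kernel lies in $C$, on which it is injective.
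\end{proof}

\section{The counterexample to the Extension Graph Conjecture}\label{sec:egc}

The graphs $\Gamma_1$ and $\Gamma_2$ of \cite{CDK} are drawn in Figure~\ref{fig:1}. The first is a triangle $a,d,e$, with $c$ joined to $d$ and $b$ joined to $e$. The second is the complete graph on $a_1,a_2,d,e$, with $c$ joined to $a_1$ and $d$, and $b$ joined to $a_2$ and $e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=below:$c$] (c) at (0,0) {};
\node[v,label=below:$d$] (d) at (1,0) {};
\node[v,label=below:$e$] (e) at (2,0) {};
\node[v,label=below:$b$] (b) at (3,0) {};
\node[v,label=above:$a$] (a) at (1.5,1) {};
\draw (c)--(d)--(e)--(b) (d)--(a)--(e);
\node at (1.5,-0.8) {$\Gamma_1$};
\begin{scope}[xshift=5cm]
\node[v,label=below:$c$] (cc) at (0,0) {};
\node[v,label=below:$d$] (dd) at (1,0) {};
\node[v,label=below:$e$] (ee) at (2,0) {};
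\node[v,label=below:$b$] (bb) at (3,0) {};
\node[v,label=above:$a_1$] (a1) at (1,1) {};
\node[v,label=above:$a_2$] (a2) at (2,1) {};
\draw (cc)--(dd)--(ee)--(bb) (cc)--(a1)--(a2)--(bb);
\draw (dd)--(a1)--(ee) (dd)--(a2)--(ee);
\node at (1.5,-0.8) {$\Gamma_2$};
\end{scope}
\end{tikzpicture}
\caption{The two commutation graphs.}\label{fig:1}
\end{figure}

Let $\varphi$ send $a$ to $a_1a_2$ and fix $b,c,d,e$.

\begin{lem}\label{lem:1}
The map $\varphi$ defines an embedding of $\GG(\Gamma_1)$ in $\GG(\Gamma_2)$.
\end{lem}

\begin{proof}
The relations of $\GG(\Gamma_1)$ are preserved, since $a_1a_2$ commutes with $d$ and $e$. We apply Lemma~\ref{lem:glue} with $\{u,v\}=\{b,c\}$.

The sets $\{a,b,d,e\}$ in $\Gamma_1$ and $\{a_1,b,d,e\}$ in $\Gamma_2$ each induce a triangle with $b$ attached at $e$. So $\varphi$, followed by the retraction onto $\langle a_1,b,d,e\rangle$, maps $\langle a,b,d,e\rangle$ isomorphically onto that subgroup. In the same way $\varphi$, followed by the retraction onto $\langle a_2,c,d,e\rangle$, maps $\langle a,c,d,e\rangle$ isomorphically. Thus $\varphi$ is injective on both factors.
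\end{proof}

\begin{lem}\label{lem:2}
No induced subgraph of $\Gamma_2^e$ is isomorphic to $\Gamma_1$.
\end{lem}

\begin{proof}
Colour $a_1,d,b$ red and $a_2,e,c$ blue. The only edges of $\Gamma_2$ with ends of the same colour are $\{a_1,d\}$ and $\{a_2,e\}$, and we have $\st(a_1)=\st(d)$ and $\st(a_2)=\st(e)$.

We claim that if generators $x,y$ have the same colour and $x^g,y^h$ commute, then $x^g$ and $y^h$ have the same centraliser. After conjugating, we may take $g=1$. By Lemma~\ref{lem:cent}, $y^h$ is fixed by the retraction $\rho$ onto $\langle\st(x)\rangle$, so $y^h=\rho(y)^{\rho(h)}$. Thus $\rho(y)\neq1$, that is, $y\in\st(x)$. Since the colours agree, $\st(y)=\st(x)$. Now $\rho(h)$ commutes with $y$, so $y^h=y$, and the claim follows from Lemma~\ref{lem:cent}.

In any triangle of $\Gamma_2^e$, two vertices are conjugates of generators of the same colour. By the claim, every other vertex of $\Gamma_2^e$ is adjacent to both of them or to neither. The triangle $a,d,e$ of $\Gamma_1$ contains no such pair: $c$ distinguishes $d$ from $a$ and from $e$, and $b$ distinguishes $e$ from $a$.
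\end{proof}

The two lemmas disprove Conjecture~\ref{conj:egc}.

\section{The counterexample to the Weakly Chordal Conjecture}\label{sec:wcc}

Label the cycle $C_5$ by $a,b,c,d,e$ in cyclic order, and label the path $P_7$ by
\[
c_1 - d_1 - e_1 - a - b - c_2 - d_2 - e_2 .
\]
We work with $\GG(\overline{C_5})$ and $\GG(\overline{P_7})$, so an edge of $C_5$ or $P_7$ joins generators which do \emph{not} commute.

\begin{rem}\label{rem:wc}
For $n\ge5$, all vertices of $C_n$ and of $\overline{C_n}$ have degree at least $2$, so neither graph is an induced subgraph of a path. Taking complements shows that $\overline{P_7}$ is weakly chordal. Note also that $\overline{C_5}\cong C_5$.
\end{rem}

Let $\varphi$ be given by
\[
a\mapsto a,\qquad b\mapsto b,\qquad c\mapsto c_1c_2,\qquad d\mapsto d_1d_2,\qquad e\mapsto e_1e_2 .
\]

\begin{prop}\label{prop:57}
The map $\varphi$ defines an embedding of $\GG(\overline{C_5})$ in $\GG(\overline{P_7})$.
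\end{prop}

By Remark~\ref{rem:wc}, this disproves Conjecture~\ref{conj:wc}. Since $\overline{P_7}\le\overline{P_m}$ for $m\ge7$, it also gives the following, from which \cite{CDK} obtains its embeddings of surface groups and of the groups $\GG(C_n)$, $n\ge5$.

\begin{cor}
Every subgroup of $\GG(C_5)$ embeds in $\GG(\overline{P_m})$ for all $m\ge7$.
\end{cor}

\begin{proof}[Proof of Proposition~\ref{prop:57}]
Erasing subscripts takes edges of $P_7$ to edges of $C_5$. So if $x$ and $y$ are non-adjacent in $C_5$, each letter of $\varphi(x)$ commutes with each letter of $\varphi(y)$, and $\varphi$ is a homomorphism. We apply Lemma~\ref{lem:glue} to $\overline{C_5}$ and $\overline{P_7}$, with $\{u,v\}=\{a,b\}$.

Deleting $b$ from $C_5$ leaves the path $c-d-e-a$, a copy of the left half of $P_7$. So $\varphi$, followed by the retraction onto $\langle c_1,d_1,e_1,a\rangle$, maps $\langle c,d,e,a\rangle$ isomorphically onto that subgroup. Deleting $a$ leaves $b-c-d-e$, a copy of the right half. So $\varphi$, followed by the retraction onto $\langle b,c_2,d_2,e_2\rangle$, maps $\langle b,c,d,e\rangle$ isomorphically. Thus $\varphi$ is injective on both factors.
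\end{proof}

\begin{rem}
The proof is unchanged if $c,d,e$ is replaced by a path with any number $n-2\ge1$ of vertices. It then embeds $\GG(\overline{C_n})$ in $\GG(\overline{P_{2n-3}})$, which is the embedding of Lee and Lee \cite[Theorem 3.16]{LL16}. (They index paths by the number of vertices.)
\end{rem}

\section{Graphs with no induced $C_4$ or $P_3$}\label{sec:thin}

This section is independent of the two counterexamples. We use two standard facts about a free product $G_1*G_2$; see \cite[Section IV.1]{LS}. First, if $1\ne g\in G_i$ and $g^h\in G_j$, then $i=j$ and $h\in G_i$. Second, by the Kurosh subgroup theorem, every subgroup is a free product of a free group and subgroups of conjugates of $G_1$ and $G_2$.

\begin{thm}[{\cite[Theorem 5.1]{CDK}}]\label{thm:thin}
Suppose that the finite graph $\Gamma$ has no induced $C_4$ or $P_3$. Up to isomorphism, the subgroups of $\GG(\Gamma)$ are exactly the groups $\GG(\Gamma')$ with $\Gamma'\le\Gamma^e$, where $\Gamma'$ may be empty or infinite. In particular, Conjecture~\ref{conj:egc} holds for $\Gamma$.
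\end{thm}

\begin{proof}
Let $\cS(\Gamma)$ be the class of groups which embed in $\GG(\Gamma)$, and $\cE(\Gamma)$ the class of groups isomorphic to some $\GG(\Gamma')$ with $\Gamma'\le\Gamma^e$. We show that $\cS(\Gamma)=\cE(\Gamma)$ by induction on the number of vertices, the empty graph being trivial.

\emph{Case I: $\Gamma$ is connected.} A vertex $z$ of maximal degree is adjacent to all the others. Otherwise there is an induced path $z,x,y$. Every neighbour $w\ne x$ of $z$ is then adjacent to $x$, since $w,z,x,y$ induce neither $P_3$ nor $C_4$, and so $x$ has larger degree than $z$.

Thus $\GG(\Gamma)=\langle z\rangle\times\GG(\Lambda)$, where $\Lambda=\Gamma\setminus\{z\}$, and $\Gamma^e$ is the cone on $\Lambda^e$. Hence $\cE(\Gamma)$ consists of the groups $K$ and $\ZZ\times K$ with $K\in\cE(\Lambda)=\cS(\Lambda)$, and all of these lie in $\cS(\Gamma)$. Conversely, the projection $K$ of a subgroup $H$ to $\GG(\Lambda)$ lies in $\cE(\Lambda)$, so it is a pc group. Lift its generators to $H$. As $z$ is central, lifts of commuting generators commute, so $H\to K$ splits. Therefore $H\cong(H\cap\langle z\rangle)\times K\in\cE(\Gamma)$.

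\emph{Case II: $\Gamma=\Lambda_1\sqcup\Lambda_2$, with both parts non-empty.} Here $\GG(\Gamma)=G_1*G_2$, where $G_i=\GG(\Lambda_i)$. Let $\cF$ be the class of free products of countably many groups from
\[
\cS(\Lambda_1)\cup\cS(\Lambda_2)=\cE(\Lambda_1)\cup\cE(\Lambda_2).
\]
By the first fact above, each $G_i$ has infinitely many conjugates, and non-trivial elements in different conjugates of the factors neither coincide nor commute. So $\Gamma^e$ is a disjoint union of countably infinitely many copies of each of $\Lambda_1^e$ and $\Lambda_2^e$, as observed in \cite{KK}. This gives $\cE(\Gamma)=\cF$.

The Kurosh theorem gives $\cS(\Gamma)\subseteq\cF$, since $\ZZ\in\cS(\Lambda_1)$ and $\GG(\Gamma)$ is countable. For the reverse inclusion, choose a vertex $x_i$ of each $\Lambda_i$, and consider the subgroups $x_2^{-n}G_1x_2^{n}$ and $x_1^{-n}G_2x_1^{n}$ for $n\ge1$. A product of non-trivial elements of these subgroups, with consecutive terms from different subgroups, becomes alternating once adjacent conjugating powers are combined. So these subgroups generate their free product, and every group in $\cF$ embeds in it. This completes the induction.

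Finally, suppose that $\Lambda$ is finite and $\GG(\Lambda)\cong\GG(\Gamma')$, with $\Gamma'\le\Gamma^e$. Abelianising shows that $\Gamma'$ is finite. Finite graphs with isomorphic pc groups are isomorphic \cite{D87}, so $\Lambda\le\Gamma^e$.
\end{proof}

\end{document}
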